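\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\title[Secant degeneracy of binary forms]{Two conjectures on the secant
degeneracy of binary forms are false}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove both conjectures of Nenashev, Shapiro, and Shapiro on linear
dependence among binary forms with prescribed root multiplicities. The first
says that the forms obtained by permuting the multiplicities over $r$ fixed
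roots are dependent for every choice of roots only when a dimension count
forces it. For the multiplicities $(t+a,\ldots,t+a,t,t)$ the count applies
when $a\leq r/2$, but we show that the forms are dependent exactly when
$a\leq r-2$. The proof identifies their linear relations with the stresses of
a framework on the moment curve, and it gives the exact secant degeneracy
index of these strata for large $t$. The second conjecture says that the
index of the closure of a stratum is attained on a single stratum inside it.
We give closures of index $3$ all of whose strata have arbitrarily large
index. We also show that the stratum $(7,3)$, a case left open, has index $4$.
\end{abstract}

\maketitle

\section{Introduction}
All forms in this paper are complex binary forms. We often set $y=1$ and
treat a form as a polynomial in $x$. The multiplicity of $z\in\PP^1$ as a
root of $f$ is $\ord_z f$, and $|\alpha|$ is the sum of the entries of an
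integer vector $\alpha$. Numbered statements of \cite{NSS} are cited from its
arXiv version.

\subsection{Strata and secant degeneracy}
For a partition $\mu=(\mu_1\geq\cdots\geq\mu_r>0)$, let $S_\mu$ be the set of
forms having exactly $r$ distinct roots, of multiplicities
$\mu_1,\ldots,\mu_r$. Write $\nu\succeq\mu$ if $\nu$ arises from $\mu$ by
merging parts, with $\nu=\mu$ allowed. The closure of $S_\mu$ among nonzero
forms is
\[
  \overline S_\mu=\bigcup_{\nu\succeq\mu}S_\nu .
\]

\begin{definition}
A \emph{relation} is an identity $f_1+\cdots+f_m=0$ among pairwise
non-proportional nonzero forms of the same degree. It is \emph{minimal} if
every proper subset of the $f_i$ is linearly independent. The \emph{secant
degeneracy index} $\ell_\mu$ is the least number of terms in a relation among
forms of $S_\mu$. The index $\ell_{\bar\mu}$ is defined in the same way for
$\overline S_\mu$ \cite[Definition~1]{NSS}.
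\end{definition}

Both indices are at least $3$, and a relation that attains either one is
minimal. When all parts of $\mu$ equal $t$, we are asking how few $t$-th
powers of polynomials can be linearly dependent. That question belongs to
Waring's problem for polynomials, and was studied by Newman and Slater
\cite{NewmanSlater} and by Reznick \cite{Reznick}. Nenashev, Shapiro, and
Shapiro \cite{NSS} took up general $\mu$ and stated two conjectures.

\subsection{The two conjectures}
A relation in $S_\mu$ is a \emph{common radical solution} if all its terms
have the same set of roots. If these roots are $c_1,\ldots,c_r\in\CC$, then
the terms are multiples of the forms
\begin{equation}\label{eq:orbit}
  f_\alpha=\prod_{i=1}^r(x-c_i)^{\alpha_i},
  \qquad\alpha\text{ a rearrangement of }\mu .
\end{equation}
Such relations decide whether $\ell_\mu$ stays bounded when a large constant
is added to every part \cite[Proposition~2]{NSS}. The partition $\mu$
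\emph{admits a strongly common radical solution} if, for some $m$, there is
an $m$-term common radical solution for every choice of $r$ distinct roots.

One reason for the forms \eqref{eq:orbit} to be dependent is that too many of
them share a large factor. For a vector $b$ of $r$ positive integers, let
$N(b)$ be the number of distinct rearrangements $\alpha$ of $\mu$ with
$\alpha_i\geq b_i$ for all $i$. We say that $\mu$ satisfies the
\emph{counting condition} if there is a $b$ with
\begin{equation}\label{eq:count}
  N(b)\geq1
  \qquad\text{and}\qquad
  N(b)\geq|\mu|-|b|+2 .
\end{equation}
The first inequality is implicit in \cite{NSS}; without it, every partition
would qualify. The two conjectures are the following.

\smallskip
\noindent\textbf{Conjecture 1} \cite{NSS}\textbf{.}
\emph{A partition admits a strongly common radical solution if and only if it
satisfies the counting condition.}

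\smallskip
\noindent\textbf{Conjecture 2} \cite{NSS}\textbf{.}
\emph{For every $\mu$ there is a $\nu\succeq\mu$ with
$\ell_{\bar\mu}=\ell_\nu$.}

\smallskip
Conjecture~1 has a true counterpart for forms without repeated roots. For any
family of squarefree products of generic linear factors, the analogous count
detects every dependence. This is the GM-MDS theorem of Lovett \cite{Lovett}
and Yildiz and Hassibi \cite{YildizHassibi}. For arbitrary families with
repeated roots the count is not enough: three cubes of linear forms and the
product of the same three linear forms are always dependent. That classical
example mixes two strata, however, and so says nothing about the forms
\eqref{eq:orbit}.

We show that both conjectures fail.

\begin{theorem}\label{thm:first}
Let $r\geq3$ and $a,t\geq1$, and let
\[
  \mu=(\underbrace{t+a,\ldots,t+a}_{r-2\text{ times}},t,t).
\]
\begin{enumerate}
\item The counting condition holds if and only if $a\leq r/2$.
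\item If $a\leq r-2$, there is a common radical solution with $\binom{a+2}2$
terms for every choice of $r$ distinct roots. If $a\geq r-1$, there is no
common radical solution for any choice of roots.
\item If $a\leq r-2$, then $\ell_\mu=\binom{a+2}2$ for all
$t>r\binom{a+2}2^3$. If $a\geq r-1$, then $\ell_\mu\geq(t/r)^{1/3}$.
\end{enumerate}
In particular, Conjecture~1 is false whenever $r/2<a\leq r-2$.
\end{theorem}

This gives counterexamples with any number $r\geq5$ of parts. The smallest
one in the family is $\mu=(4,4,4,1,1)$.

\begin{theorem}\label{thm:second}
Let $s\geq5$ and $\mu=(3s,2s,s+1,s)$. Then $\ell_{\bar\mu}=3$, while
\[
  \ell_\nu\geq\max\Bigl\{4,\Bigl(\frac{s-1}{4}\Bigr)^{1/3}\Bigr\}
  \qquad\text{for every }\nu\succeq\mu .
\]
In particular, Conjecture~2 is false for $\mu=(15,10,6,5)$, and
$\min_{\nu\succeq\mu}\ell_\nu$ is not bounded by any function of
$\ell_{\bar\mu}$.
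\end{theorem}

We also settle one of the two explicit cases left open in
\cite[Proposition~9]{NSS}.

\begin{theorem}\label{thm:seventhree}
The partition $(7,3)$ has secant degeneracy index $4$.
\end{theorem}

The other case, $(6,3)$, is not decided here. Neither is Conjecture~1 for
partitions with four parts.

\section{Key tools}
\subsection{Wronskian bound}
The \emph{height} of a relation $f_1+\cdots+f_m=0$ is the common degree $e$
of the forms $g_i=f_i/\gcd(f_1,\ldots,f_m)$. The next bound is due to
Brownawell and Masser \cite{BrownawellMasser} and Voloch \cite{Voloch}. Its
case $m=3$ is the Mason--Stothers theorem. We recall the short proof.

\begin{lemma}\label{lem:wronskian}
Consider a minimal relation with $m$ terms and height $e$, and let $n$ be the
number of distinct roots of $g_1\cdots g_m$ in $\PP^1$. Then
\begin{equation}\label{eq:height}
  e\leq\binom{m-1}{2}(n-2).
\end{equation}
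\end{lemma}

\begin{proof}
Choose coordinates in which $\infty$ is not a root, so that each $g_i$ is a
polynomial of degree exactly $e$. By minimality, the Wronskian $W$ of
$g_1,\ldots,g_{m-1}$ is nonzero. Their span has a basis of polynomials with
distinct degrees, and hence
\[
  \deg W\leq(m-1)e-2\binom{m-1}2 .
\]
Any $m-1$ of the $g_i$ have Wronskian $\pm W$. Given a root $z$ of
$g_1\cdots g_m$, omit a $g_k$ with $g_k(z)\neq0$ and expand the determinant.
This gives
\[
  \ord_zW\geq\sum_{i=1}^m\ord_zg_i-\binom{m-1}2 .
\]
Summing over the $n$ roots yields $\deg W\geq me-n\binom{m-1}2$, and
\eqref{eq:height} follows.
\end{proof}

If every $f_i$ has at most $r$ distinct roots, then $n\leq rm$. A minimal
relation therefore satisfies
\begin{equation}\label{eq:orders}
  |\ord_zf_i-\ord_zf_j|\leq e\leq rm^3
  \qquad\text{for all }z,i,j .
\end{equation}
This plays the role of \cite[Theorem~7]{NSS}: short relations among forms
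with large multiplicities have a common radical.

\subsection{Divided differences}
Fix distinct $c_1,\ldots,c_r\in\CC$ and an integer $a\geq1$, and put
\[
  K=\Bigl\{w\in\CC^r:\ \sum_{j=1}^rw_jh(c_j)=0
  \text{ for all polynomials $h$ with }\deg h\leq a\Bigr\}.
\]
Any $a+1$ or fewer of the vectors $(1,c_j,\ldots,c_j^a)$ are independent, by
the Vandermonde determinant. Consequently
\begin{equation}\label{eq:dimK}
  \dim K=\max\{r-a-1,0\},
\end{equation}
and every nonzero vector in $K$ has at least $a+2$ nonzero entries.

Given a set $I$ of $a+2$ indices, define $w^I\in\CC^r$ by
\begin{equation}\label{eq:wI}
  w^I_j=\prod_{l\in I\setminus\{j\}}(c_j-c_l)^{-1}\quad(j\in I),
  \qquad w^I_j=0\quad(j\notin I).
\end{equation}
The sum $\sum_jw^I_jh(c_j)$ is the coefficient of $x^{a+1}$ in the Lagrange
interpolant of $h$ on these $a+2$ points. Hence $w^I\in K$.

\subsection{Stresses on the moment curve}
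Call a symmetric $r\times r$ matrix $(\omega_{ij})$ a \emph{stress} if all
its rows lie in $K$. The rows then sum to zero, so a stress is determined by
its off-diagonal entries. In terms of the points
$p_i=(c_i,c_i^2,\ldots,c_i^a)$, the condition on those entries is
\[
  \sum_{j\neq i}\omega_{ij}(p_j-p_i)=0\qquad(1\leq i\leq r).
\]
These are the equilibrium equations of a bar-and-joint framework with joints
$p_i$. The notion and the facts we use about it are classical in rigidity
theory \cite{Connelly,Whiteley}. Frameworks on the moment curve were studied
by Crespo Ruiz and Santos \cite{CrespoSantos}.

A symmetric matrix with rows in $K$ also has its columns in $K$. The space of
stresses is therefore $\Sym^2K$. By \eqref{eq:dimK}, it has dimension
$\binom{r-a}2$ if $a\leq r-2$, and it is zero if $a\geq r-1$.

\begin{lemma}[Stress lemma]\label{lem:stress}
Let $\omega_{ij}=\omega_{ji}$, for $i\neq j$, be complex numbers. Then
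\begin{equation}\label{eq:stress}
  \sum_{1\leq i<j\leq r}
  \omega_{ij}\,\frac{(c_i-c_j)^{2a}}{(x-c_i)^a(x-c_j)^a}=0
\end{equation}
in $\CC(x)$ if and only if the $\omega_{ij}$ are the off-diagonal entries of
a stress.
\end{lemma}

The proof is given in Section~\ref{sec:proof}.

\section{Known results}
One direction of Conjecture~1 is \cite[Theorem~3]{NSS}.

\begin{fact}
If $\mu$ satisfies the counting condition, then the forms \eqref{eq:orbit}
are linearly dependent for every choice of roots.
\end{fact}

\begin{proof}
Take $b$ as in \eqref{eq:count}. The $N(b)$ forms $f_\alpha$ with
$\alpha\geq b$ are multiples of $\prod_i(x-c_i)^{b_i}$. The multiples of that
product with degree at most $|\mu|$ form a space of dimension
$|\mu|-|b|+1<N(b)$.
\end{proof}

The converse holds for partitions with at most three parts. With two parts
there are at most two forms \eqref{eq:orbit}. With three parts, the forms are
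dependent exactly when $\mu-(\mu_3,\mu_3,\mu_3)$ is $(1,0,0)$, $(2,1,0)$, or
$(3,1,0)$ \cite[Proposition~10]{NSS}, and each of these satisfies the
counting condition.

The following is known about the index itself
\cite[Theorem~1, Propositions~4 and~9]{NSS}.

\begin{fact}
Let $h$ be the least positive number among
$\mu_1-\mu_2,\ldots,\mu_{r-1}-\mu_r,\mu_r$. Then
\[
  \tfrac32+\sqrt{h+\tfrac14}<\ell_\mu\leq\mu_r+2 .
\]
Moreover, $\ell_{(p,3)}=4$ for $p=3,4,5$, and $\ell_{(p,3)}=5$ for $p>7$.
\end{fact}

For the partitions of Theorem~\ref{thm:first} with $t$ large, this lower
bound has order $\sqrt a$. When $a\leq r-2$, the true value is $\binom{a+2}2$.

\section{Main results}
\begin{proof}[Proof of Theorem~\ref{thm:first}]
We evaluate the counting condition, find all relations among the forms
\eqref{eq:orbit}, and then compute the index.

\smallskip
\noindent\textbf{Part 1: the counting condition.}
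Suppose that $N(b)\geq1$, so that every $b_i$ is at most $t+a$. Raise each
entry $b_i\leq t$ to $t$, and each other entry to $t+a$. This leaves $N(b)$
unchanged and does not increase $|\mu|-|b|$. It is therefore enough to test
vectors $b$ with $k$ entries equal to $t$ and $r-k$ entries equal to $t+a$,
where $2\leq k\leq r$.

A rearrangement $\alpha\geq b$ is a choice of two of those $k$ positions for
the two small parts. Thus
\[
  N(b)=\binom k2,\qquad|\mu|-|b|=a(k-2),
\]
and
\[
  N(b)-\bigl(|\mu|-|b|+1\bigr)=\frac{(k-2)(k+1-2a)}{2}.
\]
Condition \eqref{eq:count} says that this integer is positive, which happens
exactly when $k\geq3$ and $k\geq2a$. Since $r\geq3$, such a $k\leq r$ exists
if and only if $r\geq2a$. This proves (1).

\smallskip
\noindent\textbf{Part 2: the relations with common radical.}
After a linear change of variables, we may assume that the $r$ roots are
points $c_1,\ldots,c_r$ of $\CC$. Put $P(x)=\prod_i(x-c_i)$. The forms
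\eqref{eq:orbit} are
\[
  f_{ij}=\frac{P(x)^{t+a}}{(x-c_i)^a(x-c_j)^a}\qquad(i<j).
\]
By Lemma~\ref{lem:stress}, a combination $\sum_{i<j}\gamma_{ij}f_{ij}$
vanishes if and only if
\begin{equation}\label{eq:gamma}
  \gamma_{ij}=(c_i-c_j)^{2a}\,\omega_{ij}
  \quad\text{for some stress }(\omega_{ij}).
\end{equation}

If $a\geq r-1$, the only stress is zero, and the $f_{ij}$ are independent.
If $a\leq r-2$, choose a set $I$ of $a+2$ indices. The matrix
$\omega_{ij}=w^I_iw^I_j$, with $w^I$ as in \eqref{eq:wI}, is a stress. Hence
\begin{equation}\label{eq:identity}
  \sum_{\substack{i,j\in I\\ i<j}}w^I_iw^I_j\,(c_i-c_j)^{2a}f_{ij}=0 .
\end{equation}
All $\binom{a+2}2$ coefficients in \eqref{eq:identity} are nonzero. This
proves (2).

\smallskip
\noindent\textbf{Part 3: the index.}
We first show that every common radical solution has at least $\binom{a+2}2$
terms. By \eqref{eq:gamma}, its terms correspond to the edges of the graph
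$\{ij: i\neq j,\ \omega_{ij}\neq0\}$ for a nonzero stress. A nonzero row of
the stress lies in $K$, so it has at least $a+1$ nonzero off-diagonal
entries. Every vertex that is not isolated therefore has degree at least
$a+1$. There are at least $a+2$ such vertices, and so there are at least
$(a+2)(a+1)/2$ edges.

Now take a relation in $S_\mu$ with $m=\ell_\mu$ terms. If it is not a common
radical solution, then some point is a root of one term and not of another.
The two multiplicities there differ by at least $t$, so \eqref{eq:orders}
gives
\begin{equation}\label{eq:tbound}
  t\leq rm^3 .
\end{equation}
When $a\geq r-1$ there is no common radical solution, so \eqref{eq:tbound}
holds and $\ell_\mu\geq(t/r)^{1/3}$. When $a\leq r-2$, identity
\eqref{eq:identity} gives $m\leq\binom{a+2}2$. If also $t>r\binom{a+2}2^3$,
then \eqref{eq:tbound} fails. The relation is then a common radical solution,
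and $m=\binom{a+2}2$. This proves (3).
\end{proof}

\begin{remark}
Part~2 shows exactly what the count misses. For $a\leq r-2$ and any distinct
roots, the span of the $f_{ij}$ has dimension
\[
  \binom r2-\binom{r-a}2=ar-\binom{a+1}2 .
\]
This is the familiar rank of the rigidity matrix of a complete graph on $r$
points in general position in dimension $a$. The count in Part~1 only places
the $f_{ij}$ in a space of dimension $a(r-2)+1$, which is larger by
$\binom{a-1}2$. At $a=r-2$ the $\binom r2$ forms are dependent although the
count leaves room for $(r-2)^2+1$ of them, asymptotically twice as many.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
We give a short relation that mixes two strata, and then show that no single
stratum has one.

\smallskip
\noindent\textbf{Part 1: the closure.}
Multiplying $x+y-(x+y)=0$ by $x^{3s}y^{3s}(x+y)^s$ gives
\[
  x^{3s+1}y^{3s}(x+y)^s+x^{3s}y^{3s+1}(x+y)^s-x^{3s}y^{3s}(x+y)^{s+1}=0 .
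\]
The first two terms have type $(3s+1,3s,s)$, which comes from $\mu$ by
merging $2s$ with $s+1$. The third has type $(3s,3s,s+1)$, which comes from
merging $2s$ with $s$. Hence $\ell_{\bar\mu}=3$.

\smallskip
\noindent\textbf{Part 2: relations in one stratum have large height.}
Fix $\nu\succeq\mu$. Its parts are $k_1s+1,k_2s,\ldots,k_qs$ in some order,
where $q\leq4$ and $(k_1,\ldots,k_q)$ comes from $(3,2,1,1)$ by merging
parts. No three of the $k_i$ are equal. For $q=4$ this is visible, and for
$q=3$ it holds because $3$ does not divide $7$.

Take a relation $f_1+\cdots+f_m=0$ in $S_\nu$ with $m=\ell_\nu$, and let $e$
be its height. Each term factors as
\[
  f_i=F_i^{\,s}L_i,\qquad\ord_zF_i=\lfloor\ord_z(f_i)/s\rfloor ,
\]
where $F_i$ has root multiplicities $k_1,\ldots,k_q$, and $L_i$ is a linear
form vanishing at a root of $F_i$ of multiplicity $k_1$.

We claim that
\begin{equation}\label{eq:elarge}
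  e\geq s-1 .
\end{equation}
Every $\ord_zf_i$ is congruent to $0$ or $1$ modulo $s$. Thus
$\ord_zF_i\neq\ord_zF_j$ implies $|\ord_zf_i-\ord_zf_j|\geq s-1$. If $e<s-1$,
then \eqref{eq:orders} forces all the $F_i$ to be proportional to one form
$F$. That form has at most two roots of multiplicity $k_1$, which leaves at
most two choices for $L_i$ up to scaling. This contradicts $m\geq3$ and
proves \eqref{eq:elarge}.

\smallskip
\noindent\textbf{Part 3: the lower bounds.}
Combining \eqref{eq:elarge} with \eqref{eq:orders} gives $s-1\leq4m^3$. It
remains to exclude $m=3$.

Suppose that $m=3$, and let $g_i=f_i/\gcd(f_1,f_2,f_3)$. The multiplicity of
a root $z$ of $g_i$ equals $\ord_zf_i-\ord_zf_j$ for some $j$. It is
therefore either $1$ or at least $s-1\geq4$, and it can be $1$ only at the
root of $L_i$. So each $g_i$ has at most $1+(e-1)/4$ distinct roots. By
\eqref{eq:height},
\[
  e\leq3\Bigl(1+\frac{e-1}{4}\Bigr)-2,
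\]
which means $e\leq1$. This contradicts \eqref{eq:elarge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seventhree}]
In a three-term relation in $S_{(7,3)}$, every root of every $g_i$ has
multiplicity $3$, $4$, or $7$. Then $n\leq e$, which contradicts
\eqref{eq:height}. Hence $\ell_{(7,3)}\geq4$.

For the upper bound we use the symmetries $y\mapsto-y$ and
$x\leftrightarrow y$, as in the relation for $(5,3)$ given in
\cite[Proposition~9]{NSS}. Write
\[
  f(x,y)=(x+\rho y)^7(x+\tau\rho y)^3
  =\sum_{j=0}^{10}E_j(\tau)\,\rho^jx^{10-j}y^j .
\]
The identity
\begin{equation}\label{eq:four}
  f(x,y)-f(x,-y)-f(y,x)+f(y,-x)=0
\end{equation}
says that the part of $f$ that is odd in $y$ is symmetric in $x$ and $y$. For
$\rho\neq0$, this is equivalent to
\begin{equation}\label{eq:twoeq}
  E_1=\rho^8E_9,\qquad E_3=\rho^4E_7 .
\end{equation}
In Section~\ref{sec:73} we find a real solution of \eqref{eq:twoeq} with
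$\tau<-21$ and $0<\rho<1$. Since $\tau\neq1$, the four terms of
\eqref{eq:four} lie in $S_{(7,3)}$. Their sevenfold roots are the four
distinct points $\pm\rho$ and $\pm1/\rho$, so no two of them are
proportional. Hence $\ell_{(7,3)}=4$.
\end{proof}

\section{Proof of Lemma~\ref{lem:stress}}\label{sec:proof}
\begin{proof}
Let $R(x)$ be the left side of \eqref{eq:stress}. It vanishes at infinity,
and its poles are among the $c_i$. So $R=0$ if and only if $R$ is regular at
every $c_i$.

Fix $i$. The terms of $R$ that can be singular at $c_i$ add up to
\[
  \frac1{(x-c_i)^a}\sum_{j\neq i}\omega_{ij}\frac{(c_i-c_j)^{2a}}{(x-c_j)^a}.
\]
Near $c_i$ we have
\[
  \frac{(c_i-c_j)^{2a}}{(x-c_j)^a}
  =\sum_{k\geq0}\binom{-a}{k}(c_i-c_j)^{a-k}(x-c_i)^k ,
\]
and no $\binom{-a}k$ is zero. Therefore $R$ is regular at $c_i$ if and only
if
\begin{equation}\label{eq:moments}
  \sum_{j\neq i}\omega_{ij}(c_i-c_j)^{l}=0\qquad(1\leq l\leq a).
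\end{equation}

Set $\omega_{ii}=-\sum_{j\neq i}\omega_{ij}$, the only diagonal entry that a
stress could have. With this choice, \eqref{eq:moments} is equivalent to
\[
  \sum_{j=1}^r\omega_{ij}h(c_j)=0
  \qquad\text{for }h(x)=1,\ (c_i-x),\ \ldots,\ (c_i-x)^a .
\]
These polynomials form a basis of the polynomials of degree at most $a$.
Hence $R$ is regular at $c_i$ exactly when row $i$ of the symmetric matrix
$(\omega_{ij})$ lies in $K$. Imposing this for every $i$ proves the lemma.
\end{proof}

\section{Detailed computation}
\subsection{Equation~\eqref{eq:identity}: the partition $(4,4,4,1,1)$}
Here $r=5$, $a=3$, and $t=1$. Take the roots $-2,-1,0,1,2$ and index
everything by them. Then $P=x(x^2-1)(x^2-4)$, and the vector \eqref{eq:wI} is
proportional to
\[
  (w_{-2},w_{-1},w_0,w_1,w_2)=(1,-4,6,-4,1).
\]
The relation is
\[
  \sum_{-2\leq i<j\leq2}w_iw_j\,(j-i)^6\,\frac{P(x)^4}{(x-i)^3(x-j)^3}=0 .
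\]
As a check, the leading coefficients, grouped by $j-i=1,2,3,4$, add up to
\[
  -56+28\cdot2^6-8\cdot3^6+4^6=-56+1792-5832+4096=0 .
\]
The counting condition fails. For $k=2,3,4,5$, Part~1 of the proof of
Theorem~\ref{thm:first} compares $1,3,6,10$ forms with spaces of dimension
$1,4,7,10$.

\subsection{Equation~\eqref{eq:twoeq}: a real solution}\label{sec:73}
The coefficient $E_j$ equals $\sum_i\binom7{j-i}\binom3i\tau^i$. Thus
\begin{align*}
  E_1&=7+3\tau, & E_3&=35+63\tau+21\tau^2+\tau^3,\\
  E_9&=3\tau^2+7\tau^3, & E_7&=1+21\tau+63\tau^2+35\tau^3 .
\end{align*}
Put $\Phi=E_1E_7^2-E_9E_3^2$. Its leading term is $-7\tau^9$, so $\Phi>0$ for
all sufficiently negative $\tau$. At $\tau=-21$,
\[
  \Phi=-56\cdot296792^2+63504\cdot1288^2<0 .
\]
Hence $\Phi$ has a real root $\tau<-21$.

At this root, $E_3=\tau^2(\tau+21)+(63\tau+35)<0$ and
\[
  E_7-E_3=(\tau-1)(34\tau^2+76\tau+34)<0 .
\]
So $0<E_3/E_7<1$. Let $\rho$ be the positive fourth root of $E_3/E_7$. The
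second equation of \eqref{eq:twoeq} holds by definition, and the first is
$\Phi=0$ divided by $E_7^2$.

\section{Generative AI usage}
The arguments and the text of this paper were produced by a language model.
No computer algebra or formal verification was used, and every calculation
needed for the proofs appears above.

\begin{thebibliography}{Whi96}

\bibitem[BM86]{BrownawellMasser}
W.~D. Brownawell and D.~W. Masser,
\emph{Vanishing sums in function fields},
Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 427--434.

\bibitem[Con82]{Connelly}
R.~Connelly,
\emph{Rigidity and energy},
Invent. Math. \textbf{66} (1982), 11--33.

\bibitem[CS23]{CrespoSantos}
L.~Crespo Ruiz and F.~Santos,
\emph{Bar-and-joint rigidity on the moment curve coincides with cofactor
rigidity on a conic},
Combin. Theory \textbf{3} (2023).

\bibitem[Lov18]{Lovett}
S.~Lovett,
\emph{MDS matrices over small fields: a proof of the GM-MDS conjecture},
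Proc. 59th IEEE Symposium on Foundations of Computer Science, 2018.

\bibitem[NSS17]{NSS}
G.~Nenashev, B.~Shapiro, and M.~Shapiro,
\emph{Secant degeneracy index of the standard strata in the space of binary
forms},
Arnold Math. J. \textbf{3} (2017); arXiv:1612.08651.

\bibitem[NS79]{NewmanSlater}
D.~J. Newman and M.~Slater,
\emph{Waring's problem for the ring of polynomials},
J. Number Theory \textbf{11} (1979), 477--487.

\bibitem[Rez03]{Reznick}
B.~Reznick,
\emph{Patterns of dependence among powers of polynomials},
in Algorithmic and Quantitative Real Algebraic Geometry, DIMACS Ser. Discrete
Math. Theoret. Comput. Sci. \textbf{60}, Amer. Math. Soc., 2003, 101--121.

\bibitem[Vol85]{Voloch}
J.~F. Voloch,
\emph{Diagonal equations over function fields},
Bol. Soc. Brasil. Mat. \textbf{16} (1985), 29--39.

\bibitem[Whi96]{Whiteley}
W.~Whiteley,
\emph{Some matroids from discrete applied geometry},
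in Matroid Theory, Contemp. Math. \textbf{197}, Amer. Math. Soc., 1996,
171--311.

\bibitem[YH19]{YildizHassibi}
H.~Yildiz and B.~Hassibi,
\emph{Optimum linear codes with support-constrained generator matrices over
small fields},
IEEE Trans. Inform. Theory \textbf{65} (2019).

\end{thebibliography}

\end{document}
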